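\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cp}{\mathbin{\square}}

\title[Hamilton decompositions of Cartesian products]
{On odd cycles, fans and Hamilton decompositions of Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite simple graph is \emph{Hamilton decomposable} if its edge set can be
partitioned into Hamilton cycles. We prove the following: \\
(1) the Cartesian product of a Hamilton decomposable graph and an odd cycle is
Hamilton decomposable, \\
(2) the Cartesian product of any two Hamilton decomposable graphs is Hamilton
decomposable.

No condition is imposed on orders or degrees. Statement (2) was conjectured by
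J.-C.~Bermond in 1978. It follows from (1), whose proof is elementary and
constructive, together with R.~Stong's theorem for factors of even order.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Hamilton decomposition} of a graph is a partition of its edge set into
one or more Hamilton cycles. The study of such decompositions in Cartesian
products began with A.~Kotzig \cite{Kotzig}, who found one for every product of
two cycles. M.~F.~Foregger \cite{Foregger} treated products of three cycles, and
J.~Aubert and B.~Schneider \cite{AS} the product of a cycle with a Hamilton
decomposable $4$-regular graph.

The strongest general result in the literature is due to R.~Stong \cite{Stong}
and is quoted as Theorem~\ref{thm:stong} below. Suppose that $G_1$ and $G_2$
decompose into $k_1\leq k_2$ Hamilton cycles. Stong's theorem decomposes
$G_1\cp G_2$ unless $k_1\leq 2$, the order of $G_1$ is odd, $k_2>3k_1$, and $G_2$
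has fewer than $6\lceil k_2/k_1\rceil-3$ vertices. The essential remaining case is
thus the product of an odd cycle and a dense graph, and it is left open even when
the cycle is a triangle. We settle this case.

\begin{theorem}[Hamilton decompositions of Cartesian products]\label{thm:main}
For finite simple graphs the following hold.
\begin{enumerate}[label={\rm(I\arabic*)}]
\item\label{I1} If $X$ is Hamilton decomposable and $N\geq3$ is odd, then
$X\cp C_N$ is Hamilton decomposable.
\item\label{I2} If $G_1$ and $G_2$ are Hamilton decomposable, then so is
$G_1\cp G_2$.
\end{enumerate}
\end{theorem}

The usual way of decomposing a product is to start with its obvious
$2$-factorization and to merge cycles by switching colours on $4$-cycles (see e.g.\
\cite{Liu,ELP}). If $X$ is dense, there is little room for this. Between two
consecutive copies of $X$, one switch for each Hamilton cycle of $X$ requires a
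matching with an edge in each of these cycles, and this matching may have to cover
all vertices but one. We never look for such a matching. When a switch is
obstructed by earlier ones, we move them away by a chain of path rotations about
one vertex. The chain terminates because $X$ is simple.

A single rotation of this kind is familiar from the work of L.~P\'osa
\cite{Posa}. The idea of chaining exchanges of edges at one vertex, with
termination guaranteed by injectivity, goes back to L.~Lov\'asz's work on path
decompositions \cite{Lovasz}; see also H.~Li \cite{Li}. We also use a pigeonhole
argument from J.~A.~Bondy's proof of his pancyclicity theorem \cite{Bondy}.

Implication \ref{I2} proves the following conjecture (see \cite{ABS} for a survey).

\begin{conjecture}[J.-C.~Bermond 1978 \cite{Bermond}]\label{conj}
The Cartesian product of two Hamilton decomposable graphs is Hamilton
decomposable.
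\end{conjecture}

The analogous statement for the lexicographic product is a theorem of Z.~Baranyai
and Gy.~R.~Sz\'asz \cite{BS}. J.~Erde, F.~Lehner and M.~Pitz \cite{ELP} proved the
analogue of Conjecture~\ref{conj} for countably infinite graphs. For digraphs the
analogue is false in general, but S.~Park \cite{Park} has recently proved it for
factors of equal order and equal degree.

\subsection*{Structure of the paper}
Section~\ref{sec:main} divides the proof of Theorem~\ref{thm:main} into three steps
and states the auxiliary results. Section~\ref{sec:proofs} contains the proofs.
Section~\ref{sec:concl} discusses factors of odd degree and two open questions.

\section{Main results}\label{sec:main}

Graphs are finite and simple, $C_N$ is the cycle of length $N$, and a path may
consist of a single vertex. Throughout, $X$ is a graph with $n$ vertices which is
decomposed into Hamilton cycles $H_1,\dots,H_k$. In particular $n\geq 2k+1$. We
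number the vertices $x_0,\dots,x_{n-1}$ along $H_1$ and call the edges of $X$
outside $H_1$ \emph{chords}. The graph $X\cp C_N$ consists of $N$ copies of $X$,
called \emph{layers}, and any two consecutive layers are joined by $n$
\emph{rungs}. For bookkeeping we sometimes join two vertices of $X$ by an
\emph{auxiliary edge}. Such an edge is distinct from all edges of $X$, though it
may be parallel to one of them.

\begin{definition}
A Hamilton decomposition of $X\cp C_N$ is \emph{extendable} if there are two
consecutive layers such that at least $k$ of its $k+1$ cycles each contain exactly
one or exactly two of the rungs between these layers.
\end{definition}

\subsection{Plan of the proof of Theorem~\ref{thm:main}}

\begin{enumerate}[label={\rm(St\arabic*)}]
\item\label{St1} Construct an extendable Hamilton decomposition of $X\cp C_3$.
\item\label{St2} Show that an extendable decomposition of $X\cp C_N$ yields one of
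$X\cp C_{N+2}$.
\item\label{St3} Reduce arbitrary products to products with an odd cycle.
\end{enumerate}

\subsubsection{Explanation of step \ref{St1}}
Most of the work goes into the following statement.

\begin{proposition}\label{prop:triangle}
The graph $X\cp C_3$ has an extendable Hamilton decomposition.
\end{proposition}

Number the layers of $X\cp C_3$ by $0,1,2$, and write $x^g$ for the copy of $x$ in
layer $g$. The \emph{$g$-rung at $x$} is the edge of the triangle $x^0x^1x^2$ which
avoids $x^g$. Thus the $0$-rungs join layers $1$ and $2$, and these will be the
layers which witness extendability. The \emph{double} of a subgraph of $X$ is the
union of its copies in layers $1$ and $2$.

A \emph{colouring} is a partition of the edges of $X\cp C_3$ into $2$-factors,
called the \emph{colours} $0,\dots,k$. In the \emph{standard colouring} the rungs
have colour $0$ and the three copies of $H_i$ have colour $i$. Let $xy\in E(X)$.
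Suppose that the $g$-rungs at $x$ and $y$ have one colour, and that the two copies
of $xy$ outside layer $g$ have another. The \emph{$g$-switch at $xy$} exchanges the
two colours on these four edges. If the two rungs lie on different cycles of their
colour, the switch merges those cycles. The next lemma describes the effect of
switches on the other colour.

\begin{lemma}[switching along a cycle]\label{lem:labels}
Let a nonempty set of edges of a cycle $H$ be labelled with $0,1,2$, adjacent edges
receiving different labels. Take the three copies of $H$ in $H\cp C_3$. For each
edge $xy$ with label $g$, replace its two copies outside layer $g$ by the $g$-rungs
at $x$ and $y$. The resulting $2$-factor consists of
\begin{enumerate}[label={\rm(\arabic*)}]
\item one cycle through all remaining copies of labelled edges, and
\item for each arc $P$ of $H$ between two cyclically consecutive labelled edges
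with the same label $g$, the cycle formed by the two copies of $P$ outside layer
$g$ and the $g$-rungs at the ends of $P$.
\end{enumerate}
\end{lemma}

\begin{definition}[mirrored colours]\label{def:mirror}
Let $\Gamma$ be a path or a cycle on a subset of $V(X)$, with one \emph{marked}
edge $yz$. The marked edge may be auxiliary, while all others belong to $X$. A
colour is \emph{mirrored along $\Gamma$} if it is the edge-disjoint union of
\begin{itemize}
\item the double of $\Gamma-yz$,
\item two disjoint paths from $\{y^1,y^2\}$ to $\{z^1,z^2\}$ containing no
$0$-rung, and
\item the $0$-rungs at the two ends of $\Gamma$, if $\Gamma$ is a path.
\end{itemize}
The colour is \emph{closed} if $\Gamma$ is a cycle and \emph{open} if $\Gamma$ is a
path.
\end{definition}

In an open colour, the first and third items form a $y^1$--$y^2$ path and a
$z^1$--$z^2$ path. Hence \emph{an open colour is a Hamilton cycle with exactly two
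$0$-rungs}. If the three copies of $H_i$ undergo a single $1$-switch or $2$-switch
at $yz$, the result is a closed colour, mirrored along $H_i$ with marked edge $yz$.
We will open closed colours by means of the following lemma.

\begin{lemma}[fans]\label{lem:fan}
Let $v\in V(X)$ and let $\mathcal P$ be a family of paths containing $v$, possibly
with auxiliary edges. Assume that all their edges at $v$ belong to $X$, and that no
edge at $v$ lies in two of them. Let $W\subseteq V(X)\setminus\{v\}$, and let each
$w\in W$ be an end of a specified path $P_w\in\mathcal P$. Write $\pi(w)$ for the
neighbour of $v$ on the $v$--$w$ subpath of $P_w$. Given an edge $vw_0$ of $X$
which lies in none of the paths, put $w_{j+1}:=\pi(w_j)$ as long as $w_j\in W$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item This produces distinct neighbours $w_0,\dots,w_s$ of $v$ with
$w_s\notin W$, called the \emph{fan} of $vw_0$. The fans of different edges are
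disjoint.
\item For every $j<s$, replace the edge $vw_{j+1}$ of $P_{w_j}$ by $vw_j$. Then
each path of $\mathcal P$ becomes a path with the same vertex set, and the end
$w_j$ of $P_{w_j}$ is replaced by $w_{j+1}$. We say that the paths are
\emph{rotated along the fan}.
\end{enumerate}
\end{lemma}

Now let a colouring and a fan be given. Suppose that the double of $vw_0$ has a
single colour $i$, that the $0$-rungs at $v$ and $w_s$ have a common colour $r$,
and that for every $j<s$ the $0$-rung at $w_j$ and the double of $vw_{j+1}$ have a
common colour $c_j$. The \emph{fan switch} consists of the following simultaneous
trades.
\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} Colour $i$ trades the double of $vw_0$ for the $0$-rungs at $v$ and
$w_0$.
\item\label{F2} For each $j<s$, colour $c_j$ trades the $0$-rung at $w_j$ and the
double of $vw_{j+1}$ for the $0$-rung at $w_{j+1}$ and the double of $vw_j$.
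\item\label{F3} Colour $r$ trades the $0$-rungs at $v$ and $w_s$ for the double of
$vw_s$.
\end{enumerate}
Every trade preserves all degrees, and every edge given up is taken exactly once.
So the result is again a colouring. Suppose that none of the edges $vw_j$ is
marked. If colour $i$ was mirrored along a cycle $\Gamma$ through $vw_0$, then by
\ref{F1} it becomes open, mirrored along $\Gamma-vw_0$. By \ref{F2}, an open colour
whose path belongs to $\mathcal P$ stays open, mirrored along the rotated path.

Before using fans, we make all cycles but one of the colour $r$ small, so that
\ref{F3} can be made to merge two cycles. We do this in one way for $n\leq4k-1$ and
in another for $n\geq4k$, using the following two lemmas.

\begin{lemma}[a cycle of prescribed length]\label{lem:cycle}
Let $n\leq 4k-1$ and $2\leq u\leq n-4$. Then $X$ contains a cycle $Z$ of length
$n-u$ which has one of the following forms:
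\begin{enumerate}[label={\rm(Z\arabic*)}]
\item\label{Z1} an arc of $H_1$ together with one chord;
\item\label{Z2} $x_1x_2\dots x_a\,x_0x_{n-1}\dots x_b\,x_1$, where
$2\leq a<b\leq n-1$;
\item\label{Z3} $x_0x_1\,x_bx_{b+1}\dots x_a\,x_0$, where $3\leq b<a\leq n-2$.
\end{enumerate}
In \ref{Z2} and \ref{Z3}, the edges $x_0x_a$ and $x_1x_b$ are chords.
\end{lemma}

\begin{lemma}[an acyclic matching]\label{lem:matching}
Let $k\geq2$ and $n\geq4k$. Let $S$ be a set of at most three vertices, and let
$D'$ be a matching consisting of edges of $H_1$ and one auxiliary edge $d$. Suppose
that some edge of $H_2$ avoids $S$ and has exactly one end in common with $d$. Then
there is a matching $F$ avoiding $S$, and consisting of one edge from each of
$H_2,\dots,H_k$, such that $F$ covers an end of $d$ and $D'\cup F$ contains no
cycle (not even one of length two).
\end{lemma}

\subsubsection{Explanation of step \ref{St2}}
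We insert two new layers which are mirror images of each other. Fans provide the
decomposition of $X$ that is used in both of them.

\begin{lemma}[paths with prescribed initial vertices]\label{lem:paths}
Let $A_0,\dots,A_k$ be a partition of $V(X)$ with $|A_i|\in\{1,2\}$ for all
$i\geq1$. Then $X$ can be decomposed into spanning subgraphs $L_0,\dots,L_k$, each
a union of vertex-disjoint directed paths, such that $A_i$ is the set of initial
vertices of the paths of $L_i$, and every vertex of $X$ is the terminal vertex of
exactly one of all these paths.
\end{lemma}

\begin{proposition}\label{prop:extend}
If $X\cp C_N$ has an extendable Hamilton decomposition, then so has
$X\cp C_{N+2}$.
\end{proposition}

\subsubsection{Explanation of step \ref{St3}}
The only result which we use without proof is case (3) of the following theorem.
It is not needed for \ref{I1}.

\begin{theorem}[Stong \cite{Stong}]\label{thm:stong}
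Let $G_1$ and $G_2$ be decomposable into $k_1$ and $k_2$ Hamilton cycles,
respectively, where $k_1\leq k_2$. Then $G_1\cp G_2$ is Hamilton decomposable if
one of the following holds:
{\rm(1)}~$k_2\leq3k_1$; {\rm(2)}~$k_1\geq3$; {\rm(3)}~$|V(G_1)|$ is even;
{\rm(4)}~$|V(G_2)|\geq6\lceil k_2/k_1\rceil-3$. \hfill$\Box$
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the main results}

\subsubsection{Proof of Theorem~\ref{thm:main}}
Implication \ref{I1} follows from Propositions~\ref{prop:triangle} and
\ref{prop:extend} by induction on $N$.

As to \ref{I2}, let $G_1$ and $G_2$ be decomposed into $k_1\leq k_2$ Hamilton
cycles, and put $N:=|V(G_1)|$. If $N$ is even, apply Theorem~\ref{thm:stong}(3). If
$N$ is odd, divide the Hamilton cycles of $G_2$ into $k_1$ nonempty groups, with
unions $X_1,\dots,X_{k_1}$. Pairing $X_j$ with the $j$th Hamilton cycle of $G_1$
decomposes $G_1\cp G_2$ into spanning subgraphs isomorphic to the graphs
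$X_j\cp C_N$. Each of these is Hamilton decomposable by \ref{I1}. \hfill$\Box$

\subsubsection{Proof of Proposition~\ref{prop:triangle} for $k=1$}
Label $n-1$ consecutive edges of $H_1$ with $0,1,2,1,2,\dots$ and perform the
corresponding switches in the standard colouring. They merge the $n$ triangles of
colour $0$ into one cycle. By Lemma~\ref{lem:labels}, colour $1$ becomes a Hamilton
cycle, and it has two $0$-rungs. \hfill$\Box$

\subsubsection{Proof of Proposition~\ref{prop:triangle} for $k\geq2$ and
$n\leq4k-1$}
The proof has four parts.

\smallskip
\textsl{Part 1: a cycle of colour $0$ which misses about $2k$ triangles.}
If $n\leq2k+3$, let $Z$ be the single vertex $x_0$ and call this form (Z0). Put
$u:=n-1$ and $\ell(x_0):=1$, and keep the standard colouring.

If $n\geq2k+4$, choose $u\in\{2k,2k+1\}$ such that $n-u$ is even. Then $n-u\geq4$,
and Lemma~\ref{lem:cycle} provides an even cycle $Z$ of length $n-u$. Its
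\emph{first chord} is its only chord in form \ref{Z1}, and $x_0x_a$ otherwise. Its
\emph{second chord}, if there is one, is $x_1x_b$. Give the first chord label $1$
and the second chord label $2$. Let $\varepsilon\colon E(Z)\to\{0,1\}$ alternate
along $Z$ and vanish on the first chord. Modify the standard colouring as follows.
\begin{itemize}
\item For each $e\in E(Z)\cap E(H_1)$, the copy of $e$ in layer $1-\varepsilon(e)$
gets colour $0$.
\item At each vertex of $Z$ which is not on a chord of $Z$, the $2$-rung gets
colour $1$.
\item For each chord $e\in E(H_i)$ of $Z$, with label $g$, the $g$-rungs at the
ends of $e$ get colour $i$. Of the two copies of $e$ outside layer $g$, the one in
layer $\varepsilon(e)$ gets colour $1$ and the other gets colour $0$.
\end{itemize}
We check that this is a colouring. At every $z\in V(Z)$, colour $0$ keeps the
$0$-rung and exactly one other rung, say the $\ell(z)$-rung. If $z$ is not on the
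first chord, then $\ell(z)=1$ and these rungs form the path $z^0z^2z^1$. The two
edges of $Z$ at $z$ then have their copies of colour $0$ in layers $0$ and $1$. If
$z$ is on the first chord, then $\ell(z)=2$, the path is $z^0z^1z^2$, and these
copies lie in layers $0$ and $2$. Hence colour $0$ consists of one cycle through
all copies of the vertices of $Z$, and of the triangles at the other vertices. The
colours $i\geq2$ have changed exactly as they would under switches. So all colours
other than $1$ are $2$-factors, and by regularity colour $1$ is one as well.

In all four forms, $U:=V(X)\setminus V(Z)$ has $u$ vertices, and
$2k\leq u\leq2k+2$.

\smallskip
\textsl{Part 2: a forest of switches.}
Let $\varphi$ be the number of $i\in\{2,\dots,k\}$ for which $H_i$ contains no
chord of $Z$, and put $\delta:=u-k-\varphi$. Then $1\leq\delta<u$, and
$\delta\geq2$ unless $Z$ has form (Z0). Define an arc $\Pi$ of $H_1$ and a subgraph
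$T_0\subseteq\Pi$ with $\delta$ edges as follows.
\begin{itemize}
\item In form (Z0), $\Pi$ is $H_1$, regarded as starting and ending at $x_0$. In
form \ref{Z1}, $\Pi$ is the arc of $H_1$ whose set of inner vertices is $U$. In
both forms $T_0$ consists of the $\delta$ edges at one end of $\Pi$.
\item In form \ref{Z2}, $\Pi=x_ax_{a+1}\dots x_b$, and $T_0$ consists of the
$\delta$ edges at the end $x_b$.
\item In form \ref{Z3}, $\Pi=x_a\dots x_{n-1}x_0x_1\dots x_b$. Here $T_0$ consists
of two paths of positive length which start at $x_a$ and at $x_b$ and avoid $x_0$
and $x_1$. This is possible because $2\leq\delta<u$.
\end{itemize}

We extend $T_0$ to a graph $T$ by adding one edge from each of the $\varphi$ cycles
counted above. We maintain the property that $T$ is a union of disjoint paths of
positive length, each of which avoids $Z$ or meets it in just one of its ends.
Suppose that an edge of $H_i$ is to be added to the current $T$, so that
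$|E(T)|\leq u-k-1$. Let $A:=U\setminus V(T)$. Let $B$ consist of
$V(T)\cap V(Z)$ and the inner vertices of the paths of $T$. A path with $t$ edges
contributes exactly $2t$ to $|U\setminus A|+|B|$, whether or not it meets $Z$.
Therefore
\[
|A|-|B|=u-2|E(T)|\geq2k+2-u\geq0 .
\]
Suppose that all $H_i$-neighbours of $A$ lie in $B$. Then the $2|A|$ edges of $H_i$
at $A$ are all the edges of $H_i$ at $B$. Since $B\neq\emptyset$ and $H_i$ is
connected, this gives $A\cup B=V(X)$. But some path of $T$ starts in $Z$, and its
other end lies in neither $A$ nor $B$. So some edge of $H_i$ joins $A$ to a vertex
outside $B$, and this edge can be added.

In the end $|E(T)|=u-k$. Label each path of $T$ alternately with $1$ and $2$,
beginning with $\ell(z)$ if the path starts at $z\in V(Z)$, and perform the
corresponding switches. Each of them merges two cycles of colour $0$. Colour $0$
now contains all $0$-rungs and has $u+1-(u-k)=k+1$ cycles. We call the one through
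the copies of $V(Z)$ the \emph{main} cycle, and the other $k$ \emph{small}. Each
small cycle consists of all copies of some set of vertices of $X$, its
\emph{support}. Let $Y$ be the union of these supports. Then
\begin{equation}\label{eq:Y}
Y\subseteq U\setminus V(T_0),\qquad |Y|\leq u-\delta=k+\varphi .
\end{equation}

\smallskip
\textsl{Part 3: the other colours.}
If $Z$ has two chords and both lie in $H_i$, call colour $i$ \emph{exceptional}.
Every other colour $i\geq2$ has undergone exactly one switch and hence is closed.
Its marked edge is a chord of $Z$ or an edge of $T$.

Let $\Pi'$ be the path formed by the edges of $\Pi$ outside $T_0$. All vertices of
$Y$ are inner vertices of $\Pi'$. We claim that colour $1$ is closed, mirrored
along the cycle formed by $\Pi'$ and an auxiliary marked edge $yz$. Colour $1$ has
no $0$-rung, and it contains the double of $\Pi'$ (in form \ref{Z3}, note that
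$\varepsilon(x_0x_1)=1$). The rest of colour $1$ consists of two paths with ends
$y^1,y^2,z^1,z^2$ and possibly some cycles. It therefore suffices to show that
trading the double of one edge of $\Pi'$ for the $0$-rungs at its ends would turn
colour $1$ into a single cycle. Give such an edge the label $0$. In form (Z0) the
claim now follows from Lemma~\ref{lem:labels}.

In the other forms, consider an arc of $H_1$ which is contained in $Z$. Over this
arc, colour $1$ consists of the copy in layer $2$ and of a \emph{zigzag}, which
uses each edge $e$ in layer $\varepsilon(e)$ and the $2$-rungs at the inner
vertices.

In form \ref{Z1}, the ends of $\Pi$ are joined in layer $0$ by the chord, in layer
$1$ by a zigzag, and in layer $2$ by a copy of an arc. These three paths behave
like the copies of an unlabelled edge which closes $\Pi$ to a cycle. Cyclically
consecutive labels on this cycle differ, and Lemma~\ref{lem:labels} applies.

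In form \ref{Z2}, a path in layer $2$ joins $x_a^2$ to $x_b^2$ outside $\Pi$.
Writing $\sim$ for a zigzag, the other two paths outside $\Pi$ are
\begin{align*}
&x_a^0x_0^0x_1^0x_b^0 &&\text{and}&& x_a^1\sim x_1^1x_0^1\sim x_b^1
&&\text{if }\varepsilon(x_1x_b)=0,\\
&x_a^0x_0^0x_1^0\sim x_a^1 &&\text{and}&& x_b^1x_1^1x_0^1\sim x_b^0
&&\text{if }\varepsilon(x_1x_b)=1.
\end{align*}
In the first case the three paths again behave like an unlabelled edge $x_ax_b$.
In the second case they behave like an edge $x_ax_b$ with label $2$, and the labels
next to it are $0$ and $\ell(x_b)=1$. In both cases Lemma~\ref{lem:labels} gives a
single cycle.

In form \ref{Z3}, both chords have colour $1$ in layer $0$. Let $x_0x_1$ be the
edge with label $0$. The edge $x_{b-1}x_b$ has label $1$. As in the proof of
Lemma~\ref{lem:labels}, a single path leads from $x_1^0$ through all copies of
$x_1,\dots,x_{b-1}$ to $x_b^1$. Together with $x_b^2x_b^0x_1^0$, it forms an
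$x_b^2$--$x_b^1$ path through all copies of $x_1,\dots,x_b$. Likewise, since
$x_ax_{a+1}$ has label $2$, there is a path $x_a^1x_a^0x_0^0\dots x_a^2$ through
all copies of $x_a,\dots,x_{n-1},x_0$. The zigzag $x_b^1\sim x_a^1$ and the path
$x_b^2x_{b+1}^2\dots x_a^2$ join these two paths into a single cycle. This proves
the claim.

Observe that the ends of any marked edge lie either in a common support or both
outside $Y$.

\smallskip
\textsl{Part 4: opening the colours.}
Let $m$ be the number of closed colours. We open them one at a time. Each time, one
small cycle is merged into the main cycle, its support is removed from $Y$, and the
other small cycles stay unchanged. So there will always be $m$ small cycles, or
$m+1$ if there is an exceptional colour. We maintain the inequality
\begin{equation}\label{eq:inv}
|Y|\leq\max(2m,1).
\end{equation}
It holds initially by \eqref{eq:Y}, since either $m=k$ and $\varphi\leq k-1$, or
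$m=k-1$ and $\varphi=k-2$.

Let $m\geq1$, and choose $v$ in a largest support. Let $\mathcal P$ consist of the
paths of the open colours, and let $W$ be the set of their ends. Then $W$ is the
set of vertices whose $0$-rung does not have colour $0$, so $W\cap Y=\emptyset$.
The cycles of the closed colours have $2m$ edges at $v$, and these have $2m$
disjoint fans. Since $|Y\setminus\{v\}|<2m$, one of these fans ends outside $Y$,
and hence avoids $Y$ altogether. None of its edges $vw_j$ is marked, and the
$0$-rung at $w_s$ lies on the main cycle. The fan switch therefore opens a closed
colour, keeps the open colours open, and merges the small cycle at $v$ into the
main cycle. If the chosen support had at least two vertices, then \eqref{eq:inv}
persists. Otherwise all supports are single vertices, and at most
$m\leq\max(2m-2,1)$ of them remain.

Once $m=0$, we are done unless some colour $i$ is exceptional. In that case $Y$ is
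a single vertex $v$, and no marked edge meets $v$. Perform the fan switch for an
edge $vw_0$ of $H_i$. This makes colour $0$ a Hamilton cycle and keeps the open
colours open. Colour $i$ has now been switched at three edges with labels $0,1,2$,
so it is a Hamilton cycle by Lemma~\ref{lem:labels}.

All colours are now Hamilton cycles, and each of the colours $1,\dots,k$ has two
$0$-rungs. \hfill$\Box$

\subsubsection{Proof of Proposition~\ref{prop:triangle} for $k\geq2$ and
$n\geq4k$}
This time the small cycles will belong to colour $1$.

\smallskip
\textsl{Part 1: a spanning tree of switches.}
Put $p:=3$ if $n$ is odd and $p:=4$ if $n$ is even. We may assume that $H_2$ joins
$x_2$ to a vertex outside $\{x_0,\dots,x_p\}$. For odd $n$ this is automatic. For
even $n$, some edge of $H_2$ joins indices of different parity, and we shift the
numbering so that $x_2$ is one of its ends. Define
\[
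J:=x_1x_2\dots x_p,\qquad J':=x_{p+1}\dots x_{n-1}x_0,\qquad Q:=\{x_3,x_p\}.
\]
Let $D$ consist of $x_1x_2$ and the perfect matching of the path $J'$. This
matching covers exactly the vertices outside $Q$.

Obtain $D'$ from $D$ by replacing $x_1x_2$ with an auxiliary edge $d=x_2x_p$. Let
$S:=\{x_0,x_1\}$ if $p=3$, and $S:=\{x_0,x_1,x_3\}$ if $p=4$. Let $F$ be given by
Lemma~\ref{lem:matching}. Then $D\cup E(J)\cup F$ is a forest, and some edge of $F$
joins $J$ to $J'$. Extend this forest by edges of $J'$ to a spanning tree $T$ of
$X$. Since $|F|=k-1$, the tree $T$ omits exactly $k$ edges of $H_1$, among them
$x_0x_1$ and $x_px_{p+1}$. Each omitted edge other than $x_px_{p+1}$ lies between
two edges of $D$. Both $x_0$ and $x_1$ are leaves of $T$.

The forest $T-D$ has maximum degree at most $2$. Label its paths alternately with
$1$ and $2$, give the edges of $D$ label $0$, and perform the corresponding
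switches in the standard colouring. The result is as follows.
\begin{itemize}
\item Colour $0$ is a Hamilton cycle. Its $0$-rungs are those at $Q$, and all other
$0$-rungs have colour $1$.
\item The colours $2,\dots,k$ are closed, and their marked edges form the matching
$F$.
\item By Lemma~\ref{lem:labels}, colour $1$ consists of one \emph{main} cycle and
$k-1$ \emph{small} cycles, one for each omitted edge other than $x_px_{p+1}$.
\end{itemize}
Each small cycle has the form $\widehat K$, by which we mean the double of a path
$K$ of $X$ together with the $0$-rungs at the two ends of $K$. At present the paths
$K$ are single edges, and one of them is $K_0:=x_0x_1$.

\smallskip
\textsl{Part 2: opening all colours but one.}
Suppose that there are $m\geq2$ closed colours and $m$ small cycles, among them
$\widehat{K_0}$. Choose another small cycle $\widehat K$ and an end $v$ of $K$. Let
$\mathcal P$ consist of $K$ and the paths of the open colours, and let $W$ consist
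of all their ends except $v$. The closed colours provide $2m$ disjoint fans. Call a
fan \emph{good} if $w_s\notin Q$ and none of the edges $vw_j$ is marked. Since
$|Q|\leq2$ and at most one marked edge meets $v$, at least $2m-3\geq1$ fans are
good.

For a good fan, the $0$-rung at $w_s$ lies on a cycle of colour $1$ other than
$\widehat K$. The fan switch opens a closed colour, keeps the open colours open,
and does not change colour $0$. In colour $1$, the trades \ref{F2} replace $K$ by
its rotation, which still has $v$ as an end. Then \ref{F3} merges the corresponding
cycle with the cycle through the $0$-rung at $w_s$. If the latter cycle is small,
the two paths are concatenated by $vw_s$, and we regard the merged cycle as small.
Either way $m-1$ small cycles remain.

If $m\geq3$, there are at least three good fans. We choose one with
$w_s\notin\{x_0,x_1\}$, so that $\widehat{K_0}$ survives. If $m=2$, we choose any
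good fan. Thus, when $m=1$, the only small cycle is $\widehat K$ for a path $K$
with an end $v\in\{x_0,x_1\}$. (For $k=2$ this is so from the start.)

\smallskip
\textsl{Part 3: the last colour.}
The vertex $v$ is a leaf of $T$, attached by an edge $vy\in D$, where
$y\in\{x_{n-1},x_2\}$. So no marked edge meets $v$, and colour $0$ contains the
path $y^1v^1v^0v^2y^2$. Define $\mathcal P$ and $W$ as in Part~2. Then add to
$\mathcal P$ the path $v\,y\,x_3$, whose second edge is auxiliary, and add its end
$x_3$ to $W$. Fan switches remain possible, because the $0$-rung at $x_3$ and the
double of $vy$ both have colour $0$.

At most one of the two fans of the last closed colour ends at $x_p$. Take one which
does not. The $0$-rung at its last vertex lies on the main cycle of colour $1$. As
in Part~2, the fan switch opens the last closed colour, keeps the others open, and
makes colour $1$ a Hamilton cycle. If the fan avoids $x_3$, then colour $0$ is
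unchanged. Otherwise the path $y^1v^1v^0v^2y^2$ is replaced by the rung $y^1y^2$,
and the rung $x_3^1x_3^2$ by the path $x_3^1v^1v^0v^2x_3^2$. So colour $0$ remains
a Hamilton cycle with $|Q|\in\{1,2\}$ $0$-rungs. Each of the colours $2,\dots,k$
has two $0$-rungs, and hence the decomposition is extendable. \hfill$\Box$

\subsection{Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Let $P$ be an arc from $x$ to $y$ between consecutive labelled edges, with label
$g$ at $x$ and label $h$ at $y$; we allow $x=y$. The remaining copies of these two
edges meet the copies of $P$ in $x^g$ and $y^h$. If $g=h$, then the copy of $P$ in
layer $g$ joins these two vertices, and the other two copies form the cycle in (2).
If $g\neq h$, let $f$ be the third layer. Then
\[
x^g\dots y^g\,y^f\dots x^f\,x^h\dots y^h
\]
is a single path through all three copies of $P$. Concatenating these
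$x^g$--$y^h$ paths around $H$ gives the cycle in (1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fan}]
Since $X$ is simple, the vertex $\pi(w)$ determines the edge $v\pi(w)$. This edge
determines the path $P_w$ and its end $w$. So $\pi$ is injective, and no starting
vertex $w_0$ lies in its image. This proves (1). The replacement in (2) turns the
subpath $v\,w_{j+1}\dots w_j$ of $P_{w_j}$ into $v\,w_j\dots w_{j+1}$. Two
replacements in the same path take place on opposite sides of $v$, so they do not
interfere.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
We pair the possible chords at $x_0$ with those at $x_1$, as in \cite{Bondy}. There
are $2k-2$ chords $x_0x_a$, all with $2\leq a\leq n-2$, and $2k-2$ chords $x_1x_b$,
all with $3\leq b\leq n-1$. If $a=n-u-1$ or $b=u+2$ occurs, we obtain \ref{Z1}.
Otherwise consider the map
\[
a\longmapsto b=
\begin{cases}
a+u+1 & \text{if } 2\leq a\leq n-u-2,\\
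a+u+3-n & \text{if } n-u\leq a\leq n-2.
\end{cases}
\]
It is a bijection between the remaining $n-4$ values of $a$ and the remaining $n-4$
values of $b$. Since $2(2k-2)>n-4$, both chords of some pair are present. The first
line of the definition then gives \ref{Z2} and the second gives \ref{Z3}, in each
case with length $n-u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Start with the given edge of $H_2$. Suppose that $F$ has the required properties,
except that it represents only $j\leq k-2$ of the cycles $H_2,\dots,H_k$. We show
how to represent one more. Call an edge \emph{free} if it avoids $S\cup V(F)$.
Every $H_i$ has at least $n-2(2j+3)\geq2$ free edges. The components of $D'\cup F$
on $V(X)$ are paths. A free edge of an unrepresented cycle can be added to $F$
unless it joins the two ends of one of these paths, in which case we say that it
\emph{closes} the path.

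Take a free edge $e_0$ of an unrepresented cycle among $H_2,\dots,H_k$, and suppose
that it closes a path $P_0$. Then $P_0$ contains an edge $f_0\in F$, because $e_0$
is not parallel to an edge of $H_1$, and $d$ is not a component by itself. Replace
$f_0$ by $e_0$ in $F$. The vertex sets of the components do not change, so $F$
still covers an end of $d$. Now $f_0$ closes the modified path $P_0$, and the cycle
containing $f_0$ is unrepresented. Take a free edge $e_1\neq f_0$ of this cycle. If
it closes a path $P_1$, exchange it for an edge $f_1\in F$ of $P_1$, and continue
in this way.

We claim that the paths $P_0,P_1,\dots$ are distinct. Suppose that
$P_0,\dots,P_{t-1}$ are distinct. Then $f_0,\dots,f_{t-1}$ are distinct edges of
the original $F$, and so they lie in distinct cycles $H_i$. As $X$ is simple, they
are the only edges of $X$ which close the modified paths $P_0,\dots,P_{t-1}$. The
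edge $e_t$ differs from $f_{t-1}$ and lies in the same cycle as $f_{t-1}$, so it is
none of them. Hence $P_t$ is new. The process therefore stops, and it does so with
an edge that can be added.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
Begin with $L_i:=H_i$ for $i\geq1$, oriented cyclically, and let $L_0$ consist of
$n$ one-vertex paths. We treat the vertices of $A_1\cup\dots\cup A_k$ one at a time
and maintain the following properties.
\begin{itemize}
\item If $i\geq1$ and no vertex of $A_i$ has been treated, then $L_i=H_i$.
\item Every other $L_i$ is a spanning union of disjoint directed paths. Its initial
vertices are the treated vertices of $A_i$ if $i\geq1$, and all untreated vertices
of $X$ if $i=0$.
\item Every vertex is the terminal vertex of exactly one path.
\end{itemize}

To treat $v\in A_i$, let $w_0$ be its predecessor in $L_i$ and delete $w_0v$ from
$L_i$. This creates a new path with terminal vertex $w_0$. Let $\mathcal P$ consist
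of
\begin{itemize}
\item the path of $L_0$ which starts at $v$;
\item the path of $L_i$ other than the new one, if there is such a path (it starts
at $v$);
\item every $L_j$ with $j\notin\{0,i\}$ which is no longer a cycle. If $L_j$
consists of two paths, we make it a single path by joining their initial vertices
with an auxiliary edge.
\end{itemize}
No auxiliary edge meets $v$. Let $W$ be the set of terminal vertices, other than
$v$, of the directed paths involved in $\mathcal P$. Rotate along the fan
$w_0,\dots,w_s$ of $vw_0$, delete the auxiliary edges, and direct all paths away
from their initial vertices. For each $j<s$, the terminal vertex $w_j$ has then
been replaced by $w_{j+1}$.

Since $w_s\notin W\cup\{v\}$, the path which ended at $w_s$ before this step
belongs to $L_0$ and does not start at $v$. The only unused edge is now $w_sv$. Add
it to $L_0$, where it concatenates this path with the one starting at $v$. All
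three properties hold again.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Number the Hamilton cycles $0,\dots,k$ so that each of $1,\dots,k$ has one or two
rungs between two given consecutive layers. Let $A_i$ be the set of vertices of $X$
whose rung between these layers lies in cycle $i$, and take $L_0,\dots,L_k$ from
Lemma~\ref{lem:paths}. Insert two new layers between the given ones. For each path
$P$ of $L_i$, say from $x$ to $y$, replace the old rung at $x$ by the following
path: the rung at $x$ into the first new layer, the copy of $P$ in that layer, the
rung at $y$ between the new layers, the reversed copy of $P$ in the second new
layer, and the rung at $x$ out of that layer.

Since $L_i$ is spanning, cycle $i$ becomes a Hamilton cycle of $X\cp C_{N+2}$.
Every vertex of $X$ is initial exactly once and terminal exactly once, so every new
edge is used exactly once. The rungs into the first new layer are distributed among
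the cycles as the old rungs were. Hence the new decomposition is extendable.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

\subsection{Factors of odd degree}
A regular graph of odd degree is often called Hamilton decomposable if it is the
edge-disjoint union of Hamilton cycles and one perfect matching. With this
convention, \ref{I2} remains true when exactly one factor has odd degree. If that
factor contains a Hamilton cycle, we set its matching aside and apply \ref{I2}.

It remains to consider $X\cp K_2$. We turn $H_1,\dots,H_k$ successively into
Hamilton paths with distinct ends. To treat $H_i$, choose a vertex $v$ which is not
yet an end and delete an edge $vw_0$ from $H_i$. Rotate the earlier paths along the
fan of $vw_0$, with $W$ the set of their ends, and set $vw_s$ aside. The set of
ends grows by exactly $v$ and $w_s$. Finally, the two copies of each path and the
rungs at its ends form a Hamilton cycle of $X\cp K_2$, and the remaining edges form
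a perfect matching.

\subsection{Two open questions}
When both factors have odd degree, the product of the two matchings is a
$2$-factor made of $4$-cycles, and our method does not absorb it.

\begin{enumerate}[label={\rm(Q\arabic*)}]
\item Is the Cartesian product of two Hamilton decomposable graphs of odd degrees
at least $3$ always Hamilton decomposable?
\item\label{Q2} Does $X\cp C_N$ remain Hamilton decomposable if the rungs between
two consecutive layers are twisted by an automorphism of $X$?
\end{enumerate}

Question~\ref{Q2} bears on B.~Alspach's conjecture \cite{Alspach} that every
connected Cayley graph of even degree on a finite abelian group is Hamilton
decomposable. By Theorem~\ref{thm:main}, a smallest counterexample is not a
Cartesian product of two smaller such graphs. Our decomposition of $X\cp C_3$ uses
switches between all three pairs of layers, so it does not directly allow a twist.

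\begin{thebibliography}{99}

\bibitem{Alspach}
B.~Alspach, \emph{Research Problem 59}, Discrete Math. \textbf{50} (1984), 115.

\bibitem{ABS}
B.~Alspach, J.-C.~Bermond and D.~Sotteau, \emph{Decomposition into cycles I:
Hamilton decompositions}, Cycles and Rays (Montreal, 1987), Kluwer, Dordrecht,
1990, pp.~9--18.

\bibitem{AS}
J.~Aubert and B.~Schneider, \emph{D\'ecomposition de la somme cart\'esienne d'un
cycle et de l'union de deux cycles hamiltoniens en cycles hamiltoniens}, Discrete
Math. \textbf{38} (1982), 7--16.

\bibitem{BS}
Z.~Baranyai and Gy.~R.~Sz\'asz, \emph{Hamiltonian decomposition of lexicographic
product}, J. Combin. Theory Ser. B \textbf{31} (1981), 253--261.

\bibitem{Bermond}
J.-C.~Bermond, \emph{Hamiltonian decompositions of graphs, directed graphs and
hypergraphs}, Ann. Discrete Math. \textbf{3} (1978), 21--28.

\bibitem{Bondy}
J.~A.~Bondy, \emph{Pancyclic graphs I}, J. Combin. Theory Ser. B \textbf{11}
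(1971), 80--84.

\bibitem{ELP}
J.~Erde, F.~Lehner and M.~Pitz, \emph{Hamilton decompositions of one-ended Cayley
graphs}, arXiv:1709.09463.

\bibitem{Foregger}
M.~F.~Foregger, \emph{Hamiltonian decompositions of products of cycles}, Discrete
Math. \textbf{24} (1978), 251--260.

\bibitem{Kotzig}
A.~Kotzig, \emph{Every Cartesian product of two circuits is decomposable into two
Hamiltonian circuits}, Rapport 233, Centre de Recherches Math\'ematiques,
Montr\'eal, 1973.

\bibitem{Li}
H.~Li, \emph{Perfect path double covers in every simple graph}, J. Graph Theory
\textbf{14} (1990), 645--650.

\bibitem{Liu}
J.~Liu, \emph{Hamiltonian decompositions of Cayley graphs on Abelian groups},
Discrete Math. \textbf{131} (1994), 163--171.

\bibitem{Lovasz}
L.~Lov\'asz, \emph{On covering of graphs}, Theory of Graphs (Proc. Colloq., Tihany,
1966), Academic Press, New York, 1968, pp.~231--236.

\bibitem{Park}
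S.~Park, \emph{Hamilton decompositions of equal-side directed tori},
arXiv:2605.04734.

\bibitem{Posa}
L.~P\'osa, \emph{Hamiltonian circuits in random graphs}, Discrete Math.
\textbf{14} (1976), 359--364.

\bibitem{Stong}
R.~Stong, \emph{Hamilton decompositions of Cartesian products of graphs}, Discrete
Math. \textbf{90} (1991), 169--190.

\end{thebibliography}

\end{document}
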